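\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ev}{\mathcal{E}^{\mathrm{vis}}}
\newcommand{\El}{\mathcal{E}^{\mathrm{loc}}}
\newcommand{\Ec}{\mathcal{E}^{\mathrm{cen}}}
\newcommand{\Fv}{\widetilde{\mathcal{F}}^{\mathrm{vis}}}
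\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\title{Visibility constraints localize\\ nonlocal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fractional energies of order $s$ on an open set $D\subset\R^d$ in which two points interact only if they see each other within $D$. For $s>1/2$ and a large class of sets we prove that this energy is comparable to the part coming from pairs with $|x-y|<\dist(x,\partial D)/2$. No uniformity or connectivity is assumed. One constant works for all simply connected planar domains, and one for all convex sets. Domains with Ahlfors regular boundary and non-periodic perforated domains are covered as well. In the $L^p$-setting the exact range is $s>\max\{1/p,1-1/p\}$. As a consequence, Poincar\'e constants and low eigenvalues are comparable to those of a diffusion. The proof uses the smoothing property of the X-ray transform in place of chains of Whitney cubes.
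\end{abstract}

\medskip
\noindent{\it AMS Subject Classification}: 46E35, 47G20, 26D15, 44A12, 31C25\\
\noindent{\it Keywords}: Nonlocal Dirichlet forms, visibility, Poincar\'e inequalities, X-ray transform, jump processes

\section{Introduction}

\subsection{Motivation and Setup}

This article asks when a visibility constraint forces a jump process to behave like a diffusion. The simplest instance is the strip $D=\R\times(0,1)$. Take a $2s$-stable process and suppress every jump that does not run inside $D$. A jump of length $R\gg1$ is then possible only for a fraction of order $1/R$ of the directions, so the remaining jumps have finite variance exactly when $s>1/2$. In a spiral, a maze or a forest of arbitrarily placed obstacles no such count of directions is available, since corridors of all widths may cross in a complicated way. We show that the threshold is nevertheless the same. Above it, the long jumps carry at most a fixed multiple of the energy of the short ones.

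\medskip

Forms with visibility constraint were introduced by Kassmann and Wagner \cite{KW}; a related process with killing is studied in \cite{BJKKP}. Two geometries are treated in \cite{KW}. On bounded uniform domains the constraint changes the form only by a bounded factor. On large dumbbells the Poincar\'e constant grows at the same rate as the classical one, except when the corridor is straight and the order is small. The authors read this as the process being slowed down to the speed of Brownian motion, and they propose these forms as a nonlocal setting for eigenvalue problems in singularly perturbed domains. We prove a general principle of this kind and determine the range of parameters in which it holds.

\medskip

We now fix the setting. Let $d\ge2$, $1<p<\infty$ and $0<s<1$, and let $D\subsetneq\R^d$ be open and nonempty. We write
\[
\delta(x)=\dist(x,\R^d\setminus D),\qquad \rho=\sup_{x\in D}\delta(x),\qquad D_x=\{y\in D: [x,y]\subset D\},
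\]
so that $\rho$ is the inradius and $D_x$ is the region visible from $x$. We compare
\begin{align*}
\Ev(u)&=\int_D\int_{D_x}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\dd y\dd x,\\
\El(u)&=\int_D\int_{B(x,\delta(x)/2)}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\dd y\dd x,\\
\cD_s(u)&=\int_D\delta(x)^{(1-s)p}\,|\nabla u(x)|^p\dd x .
\end{align*}
We put $\cD_s(u)=\infty$ if $u\notin W^{1,1}_{\mathrm{loc}}(D)$, and we also allow $\cD_1(u)=\int_D|\nabla u|^p$. The censored form $\Ec$ is defined like $\Ev$ with $D$ in place of $D_x$. Thus $\El\le\Ev\le\Ec$. For $p=2$, the form $\Ev$ with domain $\Fv=\{u\in L^2(D):\Ev(u)<\infty\}$ is a Dirichlet form. In that case $\cD_s$ belongs to the diffusion with generator $\operatorname{div}(\delta^{2-2s}\nabla\,\cdot)$ and $\cD_1$ to reflected Brownian motion.

\medskip

The form $\El$ is familiar from improved fractional Poincar\'e inequalities, see \cite{HV}. The estimate $\Ec\lesssim\El$ is due to Dyda \cite{Dyd} for Lipschitz domains and to Prats and Saksman \cite{PS} for uniform domains, and it is extended to other kernels in \cite{KW,Rut}. The proofs join $x$ and $y$ by a chain passing through a cube of size comparable to $|x-y|$. No such chain exists in a long corridor or across a bottleneck, and the estimate itself fails in a slit disc if $sp\ge1$. The result closest to ours is due to Rutkowski \cite[Section 6]{Rut}. He shows for $p=2$ that comparability holds in the planar strip if $s>1/2$ and fails there if $s<1/2$, and he treats some higher-dimensional analogues.

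\subsection{Results}

Our assumption concerns the size of the complement near each point of $D$. It says nothing about how the parts of $D$ are joined. For a measure or a function $\mu$ on $\R^d$ let
\[
I(\mu)=\iint|y-z|^{1-d}\,\mu(\mathrm{d}y)\,\mu(\mathrm{d}z).
\]

\begin{definition}\label{def:screen}
Let $M\ge2$, $x\in D$ and $B_x=\overline B(x,M\delta(x))$. A compact set $\Sigma\subset B_x$ is a \emph{screen} for $x$ if every line that meets $\Sigma$ also meets $B_x\setminus D$, and one of the following holds.
\begin{enumerate}[(a)]
\item $\Sigma$ carries a probability measure $\mu$ with $I(\mu)\le M\delta(x)^{1-d}$.
\item Up to a rigid motion, $\Sigma$ is the graph of a continuous function over a closed ball of radius $\delta(x)/M$ in $\R^{d-1}$.
\end{enumerate}
\end{definition}

\noindent{\bf Condition S:} There are $M\ge2$ and a measurable set $D_0\subset D$ such that every point of $D\setminus D_0$ has a screen and
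\begin{equation}\label{eq:thin}
\big|\{y\in D_0\cap B(z,t):\delta(y)\le r\}\big|\le M\,t^{d-1}r\qquad(z\in\R^d,\ 0<r\le t).
\end{equation}

In words, the complement is either thick enough to cast a shadow or has codimension at least one. We show in Proposition~\ref{prop:examples} that Condition S holds for
\begin{itemize}
\item all finitely connected planar domains, with $M$ depending only on the number of boundary components;
\item all convex sets, with $M$ depending only on $d$;
\item all open sets whose boundary is Ahlfors regular of any dimension;
\item all uniformly Lipschitz domains of finite inradius.
\end{itemize}
Our main result is the following. Set
\[
s_*=\max\Big\{\frac1p,\ 1-\frac1p\Big\}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item Let $s_*<s_0\le s<1$ and let $D$ satisfy Condition S. There is $C=C(d,p,s_0,M)$ such that for all $u\in L^1_{\mathrm{loc}}(D)$
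\begin{equation}\label{eq:main}
\Ev(u)\le C\,\El(u)\qquad\text{and}\qquad\Ev(u)\le\frac{C}{1-s}\,\cD_s(u).
\end{equation}
\item Let $0<s\le s_*$. In every dimension $d\ge2$ there is a domain satisfying Condition S, simply connected if $d=2$, on which neither inequality holds with any constant.
\end{enumerate}
\end{theorem}

In particular, for $p=2$ and $s>1/2$ we have $\Ev\asymp\El$ on every simply connected domain $D\subsetneq\R^2$, with constants depending on $s$ alone. On convex sets $\Ev=\Ec$, so Dyda's inequality holds there for $s>s_*$ with a constant independent of the eccentricity. Some condition on $D$ is needed, see Example~\ref{ex:dust}.

\medskip

We turn to Poincar\'e inequalities. Let $\cA$ be one of the above functionals. If $|D|<\infty$, let $P(\cA)\in(0,\infty]$ be the least constant in
\[
\int_D|u-u_D|^p\le P(\cA)\,\cA(u)\qquad(u\in L^p(D)).
\]
If $p=2$ and $k\ge0$, let $\lambda_k(\cA)$ be the infimum of $\sup_{u\in V\setminus\{0\}}\cA(u)/\|u\|_2^2$ over all subspaces $V\subset L^2(D)$ of dimension $k+1$. These are the eigenvalues whenever the spectrum is discrete.

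\begin{theorem}\label{thm:poincare}
Let $s>s_*$, let $D$ satisfy Condition S, and assume $\rho<\infty$. The following hold with constants depending only on $d,p,s,M$.
\begin{enumerate}[(i)]
\item If $|D|<\infty$, then $P(\Ev)\asymp P(\cD_s)$.
\item If $p=2$, then $\lambda_k(\Ev)\wedge\rho^{-2s}\asymp\lambda_k(\cD_s)\wedge\rho^{-2s}$ for all $k$.
\end{enumerate}
\end{theorem}

Hence, in any family of domains with bounded $M$ and $\rho$, the eigenvalues that tend to zero do so at the same rate as those of a local operator. This applies to arbitrary singular perturbations of bounded simply connected planar domains within that class.

If the boundary has bounded geometry, the weight disappears. We call $D$ \emph{uniformly Lipschitz} if there are $r_0,\Lambda>0$ such that, for each $\xi\in\partial D$, the set $D$ agrees in $B(\xi,r_0)$ with the open epigraph of a $\Lambda$-Lipschitz function in suitable coordinates.

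\begin{theorem}\label{thm:diffusive}
Let $s>s_*$ and let $D$ be uniformly Lipschitz. Then $\Ev\le C\,\cD_1$ on $W^{1,p}(D)$ for some $C$ if and only if $\rho<\infty$. In this case the following hold, with constants depending only on $d,p,s,r_0,\Lambda$ and an upper bound for $\rho$.
\begin{enumerate}[(i)]
\item If $|D|<\infty$, then $P(\Ev)\asymp P(\cD_1)$.
\item If $p=2$, then $\lambda_k(\Ev)\wedge1\asymp\lambda_k(\cD_1)\wedge1$ for all $k$.
\item If $p=2$, then $(\Ev,\Fv)$ is recurrent if and only if reflected Brownian motion in $D$ is recurrent.
\end{enumerate}
\end{theorem}

The constants do not depend on the diameter of $D$ or on the arrangement of its obstacles and corridors. The same is true of the following bound on the speed of the process.

\begin{corollary}\label{cor:speed}
Let $p=2$ and $s>1/2$, and let $D$ be bounded and satisfy Condition S. Let $X$ be the stationary Markov process with uniform initial law whose semigroup is that of $(\Ev,\Fv)$. Then
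\[
\mathbb E\,|X_t-X_0|^2\le C(d,s,M)\,\rho^{2-2s}\,t\qquad(t>0).
\]
\end{corollary}

All of these results follow from one estimate for integrals along visible segments, Proposition~\ref{prop:key}. To prove it we move the mass of a function from each small cube onto a nearby screen. Visible segments hardly notice the moved mass. The difference has mean zero locally, so its integrals along long segments are small on average.

The last step uses the classical gain of half a derivative by the X-ray transform. This gain underlies Kaufman's proof of the projection theorem \cite{Kau} and, in dual form, the velocity averaging lemma \cite{GLPS}; the exponent $1-s_*$ is the one in \cite{DLM}. The use of this oscillation is in the spirit of the Fourier argument for the periodic Lorentz gas in \cite{BGW} and of the high--low method \cite{GSW}. The alternative between thick and thin complements is familiar from Hardy inequalities \cite{KZ}.

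\subsection{Organization of the article and notation}

\emph{Organization:} Section~\ref{sec:segments} proves the estimate along visible segments and deduces bounds on free path lengths. Section~\ref{sec:comp} contains the proof of Theorem~\ref{thm:main}, the verification of Condition S and the counterexamples. The remaining results are proved in Section~\ref{sec:poincare}.

\medskip

\emph{Notation:} $\Sph$ is the unit sphere with surface measure $\mathrm{d}\theta$, and $u_A$ is the mean of $u$ over $A$. Functions on $D$ are extended by zero when they are integrated along lines. The letters $c,C$ denote positive constants that may change from line to line and depend only on the parameters named in the statement being proved. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if both $f\lesssim g$ and $g\lesssim f$.

\section{Integrals along visible segments}\label{sec:segments}

For $R>0$ define
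\[
T_Rf(x,\theta)=\int_0^Rf(x+t\theta)\dd t,\qquad V_R=\{(x,\theta)\in\R^d\times\Sph:[x,x+R\theta]\subset D\}.
\]
Norms of functions of $(x,\theta)$ are taken over $\R^d\times\Sph$. By Minkowski's inequality,
\begin{equation}\label{eq:trivial}
\|T_Rf\|_q\le C(d)\,R\,\|f\|_q\qquad(1\le q\le\infty).
\end{equation}
In this section we improve \eqref{eq:trivial} on $V_R$ for functions that live in a layer
\[
D(r)=\{x\in D:r\le\delta(x)<2r\}.
\]

\begin{proposition}\label{prop:key}
Let $D$ satisfy Condition S. If $R\ge2r>0$ and $f\in L^2(\R^d)$ vanishes outside $D(r)$, then
\[
\|\one_{V_R}T_Rf\|_2^2\le C(d,M)\,R\,r\log(R/r)\,\|f\|_2^2.
\]
\end{proposition}

We need two lemmas. Write $\widehat\mu(\xi)=\int e^{-i\xi\cdot x}\mu(\mathrm{d}x)$. For a finite measure with compact support one has
\begin{equation}\label{eq:energy}
I(\mu)=c_d\int|\widehat\mu(\xi)|^2|\xi|^{-1}\dd\xi,
\end{equation}
see \cite[Theorem 3.10]{Mat}. By Young's inequality, $I(|f|)\le C(d,L)\|f\|_2^2$ if $f$ is supported in a ball of radius $L$. By polarization, \eqref{eq:energy} extends to real $L^2$-functions with compact support. In particular, the associated bilinear form $I(\cdot,\cdot)$ is positive semidefinite.

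\begin{lemma}\label{lem:xray}
For real $f\in L^2(\R^d)$ with compact support,
\begin{equation}\label{eq:TT}
\|T_Rf\|_2^2=2\iint f(x)f(y)\,\frac{(R-|x-y|)_+}{|x-y|^{d-1}}\dd x\dd y.
\end{equation}
Let $L\ge1$. For $n\in\Z^d$ let $a_n\in L^2(\R^d)$ be real and supported in $\overline B(n,L)$ with $\int a_n=0$, and let only finitely many $a_n$ be nonzero. Then
\begin{equation}\label{eq:atoms}
\Big\|T_R\sum_na_n\Big\|_2^2\le C(d,L)\,R\sum_nI(|a_n|).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square gives
\[
\int_{\R^d}T_Rf(x,\theta)^2\dd x=\int_{-R}^R(R-|t|)\int_{\R^d}f(x)f(x+t\theta)\dd x\dd t.
\]
Integration over $\theta$ yields \eqref{eq:TT}.

For fixed $\theta$, the operator $T_R$ is a Fourier multiplier whose symbol has modulus at most $\min\{R,2/|\theta\cdot\xi|\}$. Since $|\{\theta\in\Sph:|\theta\cdot\xi|\le a|\xi|\}|\le Ca$ for all $a>0$,
\[
\int_\Sph\min\Big\{R^2,\frac{4}{|\theta\cdot\xi|^2}\Big\}\dd\theta\le\int_0^{R^2}\frac{C}{|\xi|\sqrt\lambda}\dd\lambda\le\frac{CR}{|\xi|}.
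\]
By Plancherel's theorem and \eqref{eq:energy}, we get $\|T_Rf\|_2^2\le CR\,I(f)$.

It remains to bound $I(\sum_na_n)=\sum_{n,m}I(a_n,a_m)$. If $|n-m|\le4L$, we use
\[
2|I(a_n,a_m)|\le I(a_n)+I(a_m)\le I(|a_n|)+I(|a_m|).
\]
Let $|n-m|>4L$ and $k(z)=|z|^{1-d}$. Both functions have mean zero, so in $I(a_n,a_m)$ the kernel $k(x-y)$ may be replaced by
\[
k(x-y)-k(n-y)-k(x-m)+k(n-m).
\]
On the supports this second difference is bounded by $C|n-m|^{-d-1}$. Moreover $\|a_n\|_1^2\le(2L)^{d-1}I(|a_n|)$. Hence for all $n,m$
\[
|I(a_n,a_m)|\le C(1+|n-m|)^{-d-1}\big(I(|a_n|)+I(|a_m|)\big),
\]
and summation gives \eqref{eq:atoms}.
\end{proof}

The surface measure of a wall has infinite energy. The next lemma replaces a screen by a density of moderate energy, almost all of whose mass lies on blocked lines.

\begin{lemma}\label{lem:screen}
Let $x\in D(1)$ have a screen $\Sigma$, and let $0<\eps<1/2$. There is a bounded probability density $w$ supported in $\overline B(x,2M+1)$ such that $I(w)\le C(d,M)\log(1/\eps)$ and
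\begin{equation}\label{eq:leak}
\int_\Sph\int_{\R^d}w(z)\,\one\{(z+\R\theta)\cap\Sigma=\emptyset\}\dd z\dd\theta\le\eps.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case (a).} Let $\psi$ be a smooth probability density supported in the unit ball, let $\psi_\eta=\eta^{-d}\psi(\cdot/\eta)$, and put $w=\mu*\psi_\eta$ for $\eta\in(0,1)$. By \eqref{eq:energy}, $I(w)\le I(\mu)\le M$.

Let $\pi_\theta$ be the orthogonal projection onto $\theta^\perp$. The Fourier transform of the image measure $\pi_\theta\mu$ is the restriction of $\widehat\mu$ to $\theta^\perp$. Also, for $F\ge0$,
\[
\int_\Sph\int_{\theta^\perp}F(\xi)\dd\xi\dd\theta=c\int_{\R^d}F(\xi)|\xi|^{-1}\dd\xi.
\]
Thus $\pi_\theta\mu$ has a density in $L^2(\theta^\perp)$ for almost every $\theta$, and by dominated convergence
\[
\int_\Sph\|\pi_\theta w-\pi_\theta\mu\|_{L^2(\theta^\perp)}^2\dd\theta=c\int|\widehat\mu(\xi)|^2\,|1-\widehat\psi(\eta\xi)|^2\,\frac{\mathrm{d}\xi}{|\xi|}\longrightarrow0\qquad(\eta\to0).
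\]
The left side of \eqref{eq:leak} equals $\int_\Sph(\pi_\theta w)(\theta^\perp\setminus\pi_\theta\Sigma)\dd\theta$, while $\pi_\theta\mu$ gives no mass to $\theta^\perp\setminus\pi_\theta\Sigma$. The supports are uniformly bounded. By the Cauchy--Schwarz inequality, \eqref{eq:leak} therefore holds for small $\eta$.

\medskip

\emph{Case (b).} Choose coordinates in which $\Sigma$ is the graph of a continuous function $h$ over a closed ball $B'\subset\R^{d-1}$ of radius $a\in[1/M,1]$. For $\eta\in(0,1)$ let $w$ be the normalized indicator function of
\[
\{(y,\zeta):y\in B',\ |\zeta-h(y)|<\eta\}.
\]
Every ball of radius $t$ has $w$-mass at most $Ct^{d-1}\min\{1,t/\eta\}$. Summing over dyadic annuli gives $I(w)\le C\log(2/\eta)$.

Write $\theta=(e\cos\phi,\sin\phi)$ with $e\in S^{d-2}$ and $|\phi|<\pi/2$. Then $\mathrm{d}\theta=\cos^{d-2}\phi\dd e\dd\phi\le\mathrm{d}e\dd\phi$. Fix $e$ and $y_0\in\R^{d-1}$ with $y_0\perp e$. Let $J=\{t:y_0+te\in B'\}$ and $g(t)=h(y_0+te)$. Suppose that $t\in J$, that $|\zeta-g(t)|<\eta$, and that the line through $(y_0+te,\zeta)$ with direction $\theta$ misses $\Sigma$. By the intermediate value theorem this line stays on one side of the graph over the whole interval $J$. Hence $(t,\phi)$ belongs to one of the two sets
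\[
N_\pm=\big\{(t,\phi):\ \pm\big(g(t')-g(t)-(t'-t)\tan\phi\big)\le\eta\ \text{ for all }t'\in J\big\}.
\]
If $(t,\phi)$ and $(t',\phi')$ both lie in $N_+$, adding the two defining inequalities gives
\[
(t'-t)(\tan\phi'-\tan\phi)\le2\eta.
\]
If also $\phi'-\phi=t'-t$, then $(t'-t)^2\le2\eta$, because $\tan'\ge1$. So each line $\{\phi-t=\mathrm{const}\}$ meets $N_+$ in a set of length at most $C\sqrt\eta$, and $|N_+|\le C\sqrt\eta$. The same bound for $N_-$ follows by using the lines $\{\phi+t=\mathrm{const}\}$. After integration in $\zeta$, $y_0$ and $e$, the left side of \eqref{eq:leak} is at most $C\sqrt\eta$. We choose $\eta=c\,\eps^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Condition S is invariant under dilations, so we may assume $r=1$ and $R\ge2$. By positivity and monotone convergence we may assume that $f\ge0$ has compact support. We treat $f\one_{D_0}$ and $f\one_{D\setminus D_0}$ separately.

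\medskip

\emph{Step 1: the thin part.} Suppose that $f$ vanishes outside $N=D_0\cap D(1)$. By \eqref{eq:thin}, $|N\cap B(x,t)|\le2Mt^{d-1}$ for all $x$ and all $t\ge2$. Therefore
\[
\sup_x\int_{N\cap B(x,R)}|x-y|^{1-d}\dd y\le C\log R.
\]
Together with \eqref{eq:TT} and $2f(x)f(y)\le f(x)^2+f(y)^2$, this gives $\|T_Rf\|_2^2\le CR\log R\,\|f\|_2^2$.

\medskip

\emph{Step 2: moving mass onto screens.} From now on $f$ vanishes outside $D(1)\setminus D_0$. For $n\in\Z^d$ let $Q_n=n+[0,1)^d$ and $m_n=\int_{Q_n}f$, so that $\sum_nm_n^2\le\|f\|_2^2$. We only consider indices with $m_n>0$. For each of them choose $x_n\in Q_n\cap D(1)$ with a screen $\Sigma_n$, and let $w_n$ be the density from Lemma~\ref{lem:screen} for
\[
\eps=R^{-d-1}.
\]
Then $I(w_n)\le C\log R$. With $L=2M+1+\sqrt d$, the ball $\overline B(n,L)$ contains $Q_n$, $B_{x_n}$ and the support of $w_n$. Put
\[
\bar f=\sum_nm_n\one_{Q_n},\qquad g=\sum_nm_nw_n.
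\]
We apply \eqref{eq:atoms} to $a_n=(f-m_n)\one_{Q_n}$ and then to $a_n=m_n(\one_{Q_n}-w_n)$. This gives
\begin{equation}\label{eq:swap}
\|T_R(f-\bar f)\|_2^2\le CR\,\|f\|_2^2,\qquad\|T_R(\bar f-g)\|_2^2\le CR\log R\,\|f\|_2^2.
\end{equation}
It thus suffices to estimate $U=\one_{V_R}T_R\bar f$. We also record that, by \eqref{eq:TT},
\begin{equation}\label{eq:ends}
\|T_{2L}g\|_2^2\le4L\sum_{|n-k|\le4L}m_nm_k\,I(w_n,w_k)\le C\log R\,\|f\|_2^2.
\end{equation}

\medskip

\emph{Step 3: visible segments miss the screens.} Let $(x,\theta)\in V_R$ and $2L<t<R-2L$, and suppose that $w_n(x+t\theta)>0$. Then the intersection of the line $x+\R\theta$ with $\overline B(n,L)$ is part of the segment $[x,x+R\theta]$, and so lies in $D$. The line therefore misses $B_{x_n}\setminus D$, and hence it misses $\Sigma_n$. Define
\[
H_n(x,\theta)=\one\{(x+\R\theta)\cap\Sigma_n=\emptyset\}\,T_Rw_n(x,\theta),\qquad H=\sum_nm_nH_n.
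\]
We have shown that on $V_R$
\[
T_Rg(x,\theta)\le T_{2L}g(x,\theta)+T_{2L}g(x+R\theta,-\theta)+H(x,\theta).
\]
Consequently $U\le W+H$, where
\[
W(x,\theta)=|T_R(\bar f-g)(x,\theta)|+T_{2L}g(x,\theta)+T_{2L}g(x+R\theta,-\theta).
\]
By \eqref{eq:swap} and \eqref{eq:ends}, $\|W\|_2^2\le CR\log R\,\|f\|_2^2$. At each point either $U\le2W$ or $U\le2H$, so
\[
U^2\le4W^2+2UH.
\]
By \eqref{eq:leak}, $\|H_n\|_1\le R\eps$. Where $H_n\ne0$, the segment meets $\overline B(n,L)$, and so $U\le R\sum_{|k-n|\le R+2L}m_k$. Therefore
\[
\iint UH\dd x\dd\theta\le R^2\eps\sum_{|k-n|\le R+2L}m_km_n\le CR^{d+2}\eps\sum_nm_n^2\le CR\,\|f\|_2^2.
\]
This gives $\|U\|_2^2\le CR\log R\,\|f\|_2^2$ and completes the proof.
\end{proof}

The same estimates show that the count of directions in the strip persists on average. The following corollary is not used later.

\begin{corollary}\label{cor:free}
\begin{enumerate}[(i)]
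\item If $D$ satisfies Condition S and $|D|<\infty$, then
\[
|V_R|\le C(d,M)\,|D|\,\frac\rho R\log\frac R\rho\qquad(R\ge2\rho).
\]
\item Let $0<\eps\le1$. Suppose that each cube $Q_n$ contains the centre of a ball of radius $\eps$ that is disjoint from $D$. Then
\[
\frac{|V_R\cap(B(z,R)\times\Sph)|}{R^d}\le\frac{C(d)}{\eps^{d-1}R}\qquad(z\in\R^d,\ R\ge1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) On $V_R$ we have $R=\sum_{2^j\le\rho}T_R\one_{D(2^j)}$. Take $L^2$-norms, apply Proposition~\ref{prop:key} to each term, and sum.

(ii) Let $w_n$ be the normalized indicator function of the $n$-th ball. Apply \eqref{eq:atoms} to $a_n=\one_{Q_n}-w_n$ for $|n-z|\le2R+\sqrt d$. We have $I(|a_n|)\le C\eps^{1-d}$, and $T_R\sum_na_n=R$ on the set in question.
\end{proof}

For balls centred on a lattice, (ii) is the upper bound of Bourgain, Golse and Wennberg \cite{BGW}. Here the centres are arbitrary.

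\section{Comparability of the visible and the local form}\label{sec:comp}

We first prove part (i) of Theorem~\ref{thm:main}, with a quantitative bound for long jumps. We then verify Condition S for the classes listed in the introduction and give the examples that prove part (ii).

The first lemma is standard and holds in every open set. Choose a locally finite Whitney cover of $D$ by balls $B_i=B(x_i,r_i)$ with $r_i=\delta(x_i)/8$ and overlap bounded by $C(d)$. Choose a partition of unity $\varphi_i\in C_c^\infty(B_i)$ with $0\le\varphi_i\le1$ and $|\nabla\varphi_i|\le C(d)/r_i$, and set
\[
\Pi u=\sum_iu_{B_i}\varphi_i\in C^\infty(D).
\]

\begin{lemma}\label{lem:whitney}
There is $C=C(d,p)$ such that for all $s\in(0,1)$ and $u\in L^1_{\mathrm{loc}}(D)$
\begin{gather}
\cD_s(\Pi u)+\int_D\delta^{-sp}|u-\Pi u|^p\le C\,\El(u),\label{eq:smooth}\\
\El(u)\le\frac{C}{1-s}\,\cD_s(u).\label{eq:easy}
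\end{gather}
\end{lemma}

\begin{proof}
Since $\sum_i\varphi_i=1$ on $D$,
\begin{equation}\label{eq:pu}
\Pi u(x)-u(x)=\sum_i(u_{B_i}-u(x))\varphi_i(x),\qquad\nabla\Pi u(x)=\sum_i(u_{B_i}-u(x))\nabla\varphi_i(x).
\end{equation}
On $B_i$ we have $\delta\asymp r_i$. So the left side of \eqref{eq:smooth} is at most
\[
C\sum_ir_i^{-sp}\int_{B_i}|u-u_{B_i}|^p\le C\sum_i\int_{B_i}\int_{B_i}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\dd y\dd x.
\]
Any $x,y\in B_i$ satisfy $|x-y|<\delta(x)/2$, and \eqref{eq:smooth} follows from the bounded overlap.

For \eqref{eq:easy} let $u\in W^{1,1}_{\mathrm{loc}}(D)$. For almost all $(x,h)$ with $|h|<\delta(x)/2$,
\[
|u(x+h)-u(x)|^p\le|h|^p\int_0^1|\nabla u(x+th)|^p\dd t.
\]
The point $z=x+th$ satisfies $\delta(z)>|h|$. Hence
\[
\El(u)\le\int_D|\nabla u(z)|^p\int_{|h|<\delta(z)}|h|^{p-d-sp}\dd h\dd z=\frac{|\Sph|}{(1-s)p}\,\cD_s(u).\qedhere
\]
\end{proof}

For $K>0$ let $\cE^K(u)$ be the part of the integral $\Ev(u)$ that comes from the visible pairs with
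\begin{equation}\label{eq:long}
|x-y|\ge K\max_{z\in[x,y]}\delta(z).
\end{equation}

\begin{proposition}\label{prop:long}
Let $s_*<s_0\le s<1$ and $\kappa=(s_0-s_*)/2$, and let $D$ satisfy Condition S. There is $C=C(d,p,s_0,M)$ such that
\[
\cE^K(u)\le C\,K^{-\kappa p}\,\El(u)\qquad(K\ge1/3,\ u\in L^1_{\mathrm{loc}}(D)).
\]
\end{proposition}

\begin{proof}
Let $R\ge2r$ and consider the linear operator $f\mapsto\one_{V_R}T_R(f\one_{D(r)})$. By \eqref{eq:trivial} its norm on $L^1$ and on $L^\infty$ is at most $CR$. By Proposition~\ref{prop:key} its norm on $L^2$ is at most $CR\,(\frac rR\log\frac Rr)^{1/2}$. Since $\min\{1/p,1-1/p\}=1-s_*$, the Riesz--Thorin theorem bounds its norm on $L^p$ by $CR\,(\frac rR\log\frac Rr)^{1-s_*}$. With $\beta=1-s_*-\kappa$ we obtain
\begin{equation}\label{eq:Lp}
\|\one_{V_R}T_R(f\one_{D(r)})\|_p\le CR\,(r/R)^\beta\,\|f\one_{D(r)}\|_p\qquad(R\ge r/3).
\end{equation}
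In the range $r/3\le R<2r$ this is just \eqref{eq:trivial}.

Let $v=\Pi u$. For $j\in\Z$ put
\[
f_j=|\nabla v|\one_{D(2^j)},\qquad b_j=2^{j(1-s)}\|f_j\|_p.
\]
Then $\sum_jb_j^p\le\cD_s(v)$. Suppose that $x$ and $y=x+R\theta$ see each other and satisfy \eqref{eq:long}. Then $(x,\theta)\in V_R$, and the segment meets only layers $D(2^j)$ with $2^j\le R/K$. Hence $|v(x)-v(y)|\le\sum_{2^j\le R/K}T_Rf_j(x,\theta)$. Polar coordinates, Minkowski's inequality and \eqref{eq:Lp} give
\begin{align*}
\cE^K(v)&\le\int_0^\infty\Big(R^{-s}\sum_{2^j\le R/K}\|\one_{V_R}T_Rf_j\|_p\Big)^p\,\frac{\mathrm{d}R}R\\
&\le C\int_0^\infty\Big(\sum_{2^j\le R/K}(2^j/R)^{\beta-1+s}\,b_j\Big)^p\,\frac{\mathrm{d}R}R.
\end{align*}
Here the assumption on $s$ enters: $\beta-1+s=s-s_*-\kappa\ge\kappa>0$. As $2^j/R\le3$, we may replace this exponent by $\kappa$. By H\"older's inequality,
\[
\cE^K(v)\le CK^{-\kappa(p-1)}\sum_jb_j^p\int_{K2^j}^\infty(2^j/R)^\kappa\,\frac{\mathrm{d}R}R\le CK^{-\kappa p}\,\cD_s(v).
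\]

For the remainder $u-v$ we use that \eqref{eq:long} is symmetric in $x,y$ and implies $|x-y|\ge K\delta(x)$. Thus
\begin{align*}
\cE^K(u-v)&\le2^p\int_D|u(x)-v(x)|^p\int_{|h|\ge K\delta(x)}|h|^{-d-sp}\dd h\dd x\\
&\le CK^{-sp}\int_D\delta^{-sp}|u-v|^p.
\end{align*}
Since $K^{-sp}\le CK^{-\kappa p}$, the claim follows from \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
If $|x-y|\ge\delta(x)/2$, then $\delta(z)\le\delta(x)+|x-y|\le3|x-y|$ for all $z\in[x,y]$. So $\Ev\le\El+\cE^{1/3}$, and Proposition~\ref{prop:long} gives the first inequality in \eqref{eq:main}. The second then follows from \eqref{eq:easy}.
\end{proof}

\begin{remark}
The factor $1/2$ in $\El$ may be replaced by any $\tau\in(0,1/2)$. One takes $r_i=\tau\delta(x_i)/4$ and $K=\tau/2$ above, and the constants then depend on $\tau$. Let $\Phi:D\to D'$ be a bi-Lipschitz homeomorphism between two sets satisfying Condition S. For small $\tau$ it maps pairs with $|x-y|<\tau\delta(x)$ to visible pairs of $D'$, and similarly for $\Phi^{-1}$. Hence, for $s>s_*$, the form $\Ev$ is bi-Lipschitz invariant up to constants, although visibility itself is not. In particular, it does not matter whether a corridor is straight or bent.
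\end{remark}

\begin{proposition}\label{prop:examples}
Condition S holds in each of the following cases.
\begin{enumerate}[(i)]
\item $d=2$ and the complement of $D$ in the Riemann sphere has at most $N$ components. Here $M=M(N)$.
\item $|B(x,2\delta(x))\setminus D|\ge c_0\delta(x)^d$ for all $x\in D$. Here $M=M(d,c_0)$. This includes convex sets, with $c_0=c_0(d)$, and uniformly Lipschitz sets of finite inradius.
\item For some $\gamma\in[0,d]$ there is a measure $\sigma$ on $\partial D$ with $\sigma(B(\xi,t))\asymp t^\gamma$ for all $\xi\in\partial D$ and $0<t<\diam\partial D$.
\item $D$ is the intersection of two sets that satisfy Condition S with constant $M'$. Here $M=2M'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in D$ let $\xi\in\partial D$ be a point with $|x-\xi|=\delta(x)$.

(i) Fix a point $\xi_F$ in each bounded component $F$ of the complement. Let $D_0$ be the set of $x\in D$ with $|x-\xi_F|\le2\delta(x)$ for some $F$. The points of $D_0$ with $\delta\le r$ lie in $N$ discs of radius $2r$, which gives \eqref{eq:thin}.

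If $x\notin D_0$, the component containing $\xi$ is not contained in $B(\xi,\delta(x))$. It therefore contains a continuum in $\overline B(\xi,\delta(x))$ that joins $\xi$ to a point $\xi'$ with $|\xi-\xi'|=\delta(x)$. A line that meets $[\xi,\xi']$ passes through an endpoint or separates the two endpoints, so it meets this continuum. Hence a subsegment of $[\xi,\xi']$ is a screen of type (b).

(ii) Take $D_0=\emptyset$ and $\Sigma=\overline B(x,2\delta(x))\setminus D$. Normalized Lebesgue measure on $\Sigma$ has energy at most $C\delta(x)/|\Sigma|$, so $\Sigma$ is of type (a). The complement of a convex set contains half of the ball $B(\xi,\delta(x))$. The complement of a uniformly Lipschitz set contains a cone of fixed aperture with vertex $\xi$ and radius $r_0\wedge\delta(x)\ge(1\wedge r_0/\rho)\,\delta(x)$.

(iii) Let $\Delta=\diam\partial D$. If $r\ge\Delta$, the set $\{y\in D:\delta(y)\le r\}$ lies in a ball of radius $2r$, so \eqref{eq:thin} holds for such $r$. Let $\gamma\le d-1$ and take $D_0=D$. For $r<\Delta$, a covering argument bounds the left side of \eqref{eq:thin} by $Ct^\gamma r^{d-\gamma}\le Ct^{d-1}r$. Now let $\gamma>d-1$ and take $D_0=\{\delta\ge\Delta\}$. For $x\notin D_0$, the normalized restriction of $\sigma$ to $\overline B(\xi,\delta(x))$ gives mass at most $C(t/\delta(x))^\gamma$ to balls of radius $t$. Its energy is therefore at most $C\delta(x)^{1-d}$.

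(iv) The function $\delta$ is the minimum of the two distance functions. At each point we use the alternative provided by a set for which the minimum is attained. Screens remain screens when the complement is enlarged.
\end{proof}

The two numbers in the definition of $s_*$ come from two different obstructions. By \eqref{eq:easy}, it is enough in each case to show that $\Ev/\cD_s$ is unbounded.

\begin{example}[A slab, $s\le1-1/p$]\label{ex:slab}
The set $D=\R^{d-1}\times(0,1)$ is convex. Choose $\varphi\in C_c^\infty(\R^{d-1})$ with $\varphi(x')=x_1$ for $|x'|\le2$, and put $u_L(x)=L\varphi(x'/L)$ for $L>1$. Then $\cD_s(u_L)\le CL^{d-1}$. The pairs with $|x'|<L$ and $1<|x'-y'|<L$ give
\[
\Ev(u_L)\ge cL^{d-1}\int_1^Lt^{p-sp-2}\dd t.
\]
The last integral tends to infinity with $L$ if $s\le1-1/p$.
\end{example}

\begin{example}[A straight corridor, $s\le1/p$]\label{ex:dumbbell}
We use the dumbbell and the test function of \cite{KW}:
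\[
D=\{(x_1,\tilde x):|x_1|>1\text{ or }|\tilde x|<1\},\qquad u(x)=\max\{-1,\min\{x_1,1\}\}.
\]
Every $\xi\in\partial D$ lies on flat $(d-1)$-dimensional discs of any radius that are contained in $\{y_1=\xi_1,\ |\tilde y|\ge1\}\subset\R^d\setminus D$. So every point of $D$ has a screen of type (b). Clearly $\cD_s(u)<\infty$. If $|\theta-e_1|<1/4$, $z\in\theta^\perp$ and $|z|<1/4$, then the whole line $z+\R\theta$ lies in $D$, and $u(z\pm t\theta)=\pm1$ for $t\ge2$. The pairs $x=z-t\theta$, $y=z+t'\theta$ give
\[
\Ev(u)\ge c\int_2^\infty\int_2^\infty(t+t')^{-1-sp}\dd t\dd t',
\]
which is infinite if $sp\le1$.
\end{example}

Both domains are simply connected when $d=2$, so these examples prove Theorem~\ref{thm:main}\,(ii). The last example shows that hypothesis (a) cannot be weakened to a lower bound for the $(d-1)$-dimensional Hausdorff content.

\begin{example}\label{ex:dust}
Let $F\subset[0,1/2]^2$ be a copy of the four-corner Cantor set, and let
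\[
D=\R^d\setminus\big((F+\Z^2)\times\R^{d-2}\big).
\]
Then $\delta\le1$, and the complement has $(d-1)$-dimensional content at least $c\,\delta(x)^{d-1}$ in every ball $B(x,2\delta(x))$. Almost every projection of $F$ is a null set \cite[Chapter 10]{Mat}, so almost all pairs of points see each other. For nonzero $\varphi\in C_c^\infty(\R^d)$ and $u_L=\varphi(\cdot/L)$ we get $\Ev(u_L)=cL^{d-sp}$ and $\cD_s(u_L)\le CL^{d-p}$. Thus \eqref{eq:main} fails for every $s\in(0,1)$.
\end{example}

\section{Poincar\'e inequalities and eigenvalues of the visibility constrained form}\label{sec:poincare}

Theorem~\ref{thm:main} bounds the nonlocal form by a local one. The reverse bound is false for rough functions, but it holds after smoothing, and this suffices for Poincar\'e constants and low eigenvalues.

\begin{lemma}\label{lem:transfer}
Let $\cA\in\{\cD_s,\cD_1\}$ and $A,\ell>0$. Assume that there is a linear map $\Pi:L^p(D)\to C^\infty(D)$ such that for all $u\in L^p(D)$
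\begin{equation}\label{eq:transfer}
\Ev(u)\le A\,\cA(u),\qquad\cA(\Pi u)+\ell^{-1}\|u-\Pi u\|_p^p\le A\,\Ev(u).
\end{equation}
If $|D|<\infty$, then
\[
A^{-1}P(\cA)\le P(\Ev)\le4^pA\,\big(\ell+P(\cA)\big).
\]
If $p=2$, then for all $k$
\[
(4A)^{-1}\big(\lambda_k(\cA)\wedge\ell^{-1}\big)\le\lambda_k(\Ev)\le A\,\lambda_k(\cA).
\]
\end{lemma}

\begin{proof}
The lower bound for $P(\Ev)$ and the upper bound for $\lambda_k(\Ev)$ follow from the first inequality in \eqref{eq:transfer}. If $u\in L^p(D)$ and $\Ev(u)<\infty$, then $\Pi u\in L^p(D)$ and
\[
\|u-u_D\|_p\le2\|u-(\Pi u)_D\|_p\le2\|u-\Pi u\|_p+2\|\Pi u-(\Pi u)_D\|_p.
\]
The second inequality in \eqref{eq:transfer} now gives the upper bound for $P(\Ev)$.

Let $p=2$ and $\lambda_k(\Ev)<\lambda<(4A\ell)^{-1}$. Choose a subspace $V$ of dimension $k+1$ on which $\Ev(u)\le\lambda\|u\|_2^2$. For $u\in V$ we have $\|u-\Pi u\|_2\le\frac12\|u\|_2$. So $\Pi$ is injective on $V$ and
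\[
\cA(\Pi u)\le A\lambda\|u\|_2^2\le4A\lambda\|\Pi u\|_2^2.
\]
Hence $\lambda_k(\cA)\le4A\lambda$, which proves the remaining bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
By Theorem~\ref{thm:main} and \eqref{eq:smooth}, the hypotheses \eqref{eq:transfer} hold with $\cA=\cD_s$, $\ell=\rho^{sp}$ and the Whitney operator $\Pi$. This proves (ii).

For (i) it remains to show that $\rho^{sp}\le CP(\cD_s)$. Choose $x_0$ with $\delta(x_0)\ge\rho/2$ and an odd nonzero function $\varphi\in C_c^\infty(B(0,1/2))$. Then $u=\varphi((\cdot-x_0)/\rho)$ has mean zero, $\|u\|_p^p=c\rho^d$ and $\cD_s(u)\le C\rho^{d-sp}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffusive}]
If $\rho=\infty$, then $D$ contains balls of every radius $r$. A rescaled bump function in such a ball has $\Ev\ge cr^{d-sp}$ and $\cD_1=Cr^{d-p}$, so $\Ev\le C\,\cD_1$ fails. If $\rho<\infty$, Proposition~\ref{prop:examples}\,(ii) and Theorem~\ref{thm:main} give
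\begin{equation}\label{eq:upper}
\Ev\le C\,\cD_s\le C\rho^{(1-s)p}\,\cD_1.
\end{equation}

We next construct a smoothing operator at the fixed scale $a=r_0/(4+3\Lambda)$. Let $(x_i)$ be a maximal $a/2$-separated subset of $D$, and let $U_i=D\cap B(x_i,a)$. We claim that there is a ball $B_i\subset D\cap B(x_i,2r_0)$ of radius $a$ such that every point of $U_i$ sees every point of $B_i$.

If $\delta(x_i)\ge a$, take $B_i=U_i$. Otherwise choose $\xi\in\partial D$ with $|x_i-\xi|<a$. In the coordinates attached to $\xi$, take $B_i=B(\xi+3(1+\Lambda)a\,e_d,a)$. For $y\in U_i$ and $z\in B_i$ we have $z-y=3(1+\Lambda)a\,e_d+v$ with $|v|<3a$, and so $z_d-y_d>\Lambda|z'-y'|$. The segment $[y,z]$ therefore stays in the epigraph. It also lies in $B(\xi,r_0)$, so it lies in $D$. This proves the claim.

Let $(\varphi_i)$ be a smooth partition of unity on $D$ with $0\le\varphi_i\le1$, $\varphi_i=0$ on $D\setminus U_i$ and $|\nabla\varphi_i|\le C/a$. Put $\widetilde\Pi u=\sum_iu_{B_i}\varphi_i$. The identities \eqref{eq:pu} hold for $\widetilde\Pi$, and the sets $U_i$ have bounded overlap. Hence
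\begin{equation}\label{eq:lower}
\cD_1(\widetilde\Pi u)+\|u-\widetilde\Pi u\|_p^p\le C\sum_i\int_{U_i}\int_{B_i}|u(x)-u(y)|^p\dd y\dd x\le C\,\Ev(u).
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, Lemma~\ref{lem:transfer} applies with $\cA=\cD_1$ and $\ell=1$. This gives (ii). It also gives (i), because an odd bump function in one of the balls $B_i$ shows that $P(\cD_1)\ge c$.

For (iii) we use \cite[Theorem 1.6.3]{FOT}: a Dirichlet form $(\cE,\mathcal F)$ is recurrent if and only if there are $u_n\in\mathcal F$ with $u_n\to1$ almost everywhere and $\cE(u_n)\to0$. By \eqref{eq:upper}, such a sequence for $(\cD_1,W^{1,2}(D))$ also serves for $(\Ev,\Fv)$. Conversely, let $(u_n)$ be such a sequence for $(\Ev,\Fv)$. After truncation we may assume $0\le u_n\le1$. Then $\widetilde\Pi u_n\to1$ pointwise by dominated convergence. By \eqref{eq:lower}, $\widetilde\Pi u_n\in W^{1,2}(D)$ and $\cD_1(\widetilde\Pi u_n)\to0$.
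\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:speed}]
Let $(P_t)$ be the semigroup. It is conservative, because $1\in\Fv$ and $\Ev(1)=0$. For $u\in\Fv$, symmetry and the spectral theorem give
\[
\mathbb E\,|u(X_t)-u(X_0)|^2=\frac2{|D|}\,\langle u-P_tu,u\rangle\le\frac{2t}{|D|}\,\Ev(u).
\]
By Theorem~\ref{thm:main}, each coordinate function $u$ satisfies $\Ev(u)\le C\rho^{2-2s}|D|$. Summing over the coordinates proves the claim.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also limits what long jumps can achieve below the threshold. Let $D$ be bounded and satisfy Condition S, and let $s\le s_*<s'<1$. The form of order $s$ is at most $(\diam D)^{(s'-s)p}$ times the form of order $s'$. Hence
\[
P(\Ev)\ge c\,(\diam D)^{-(s'-s)p}\,P(\cD_{s'}),
\]
with $c=c(d,p,s',M)$. For $p\le2$ the exponent $(s'-s)p$ can be taken arbitrarily close to $1-sp$. This is the exponent of the gain found in \cite{KW} for dumbbells with a straight corridor.
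\end{remark}

\end{document}
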